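\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\title[Self-shrinkers with constant $|H|$]{Rigidity of self-shrinkers with mean curvature vector of constant length}
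\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete $n$-dimensional self-shrinkers of arbitrary codimension whose mean curvature vector $H$ has constant length. Then $|H|^2$ is the dimension of the focal set, which consists of the points closest to the origin. We first show that, if the focal set is totally geodesic, then the self-shrinker is rigid: it is the product of a minimal submanifold of a sphere and a Euclidean space. This is always so when $|H|^2\leq1$. Under polynomial volume growth, and with no assumption on the second fundamental form, we next prove rigidity when $|H|^2\geq n-2$. These results classify the self-shrinkers with polynomial volume growth and constant $|H|$ in dimensions three and four, in every codimension. The classification was known for surfaces.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

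Let $M^n$ be a connected manifold. An immersion $X\colon M^n\to\R^m$ is a \emph{self-shrinker} if its mean curvature vector satisfies
\begin{equation}\label{fundeq}
H=-X^\perp .
\end{equation}
These immersions move by homotheties under the mean curvature flow, and they model its singularities \cite{huisken}. If $N^k$ is minimally immersed in a sphere of radius $\sqrt k$ centered at the origin, then $N^k\times\R^{n-k}$ is a self-shrinker with $|H|^2=k$. We call $M$ \emph{rigid} if it is such a product, up to an orthogonal transformation of $\R^m$. Here $0\leq k\leq n$, and $k=0$ gives a linear subspace. We say that $M$ has \emph{polynomial volume growth} if the volume of $\{|X|<R\}$ is bounded by a polynomial in $R$. For complete self-shrinkers, this amounts to properness \cite{czvol,dingxin}.

This article asks whether constant $|H|$ forces rigidity. For hypersurfaces, the hypothesis makes $H$ parallel. In higher codimension, $H$ may rotate in the normal bundle, and the classification theorems of Smoczyk \cite{smoczyk} and of Li and Wei \cite{liwei}, which assume that $H/|H|$ is parallel, do not apply. Cao and Li \cite{caoli} proved rigidity when $|H|^2\geq n$ and the volume growth is polynomial. Castro and Lerma \cite{castro} characterized the Clifford torus among the compact Lagrangian self-shrinking surfaces with constant $|H|$. Li, Wang and Wei \cite{lww} posed the classification problem for complete Lagrangian surfaces, and solved it under a bound for the second fundamental form. Recently, Li, Wei and Xing \cite[Theorem 1.2]{lwx} proved that every complete self-shrinking surface in $\R^4$ with constant $|H|$ is rigid, and they remarked that this holds in any codimension. Their proof computes the Gaussian curvature from the function $|X|^2-|H|^2$, and it uses that the level sets are curves.

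There is a parallel problem for gradient shrinking Ricci solitons. Cao conjectured that the complete ones with constant scalar curvature are quotients of products of an Einstein manifold and a Euclidean space, and Cheng and Zhou \cite{chengzhou} proved this in dimension four. In that setting the potential function is isoparametric, and the scalar curvature determines the dimension of its focal set \cite{fr16}. Li, Li, Ou, Qu, Wu and Zhou \cite{lloqwz} showed that rigidity follows if the focal set is totally geodesic. Hor\'acio \cite{horfocal} verified this condition for focal sets of dimension two and three, and then carried both steps over to quasi-Einstein manifolds \cite{horqe}.

On a self-shrinker with constant $|H|$, the function $|X|^2$ is isoparametric as well. Its focal set is
\[
F=\{p\in M:\ X^\top(p)=0\}.
\]
This suggests the following form of the classification problem.

\begin{conjecture}\label{conj}
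Every complete self-shrinker with polynomial volume growth and constant $|H|$ is rigid.
\end{conjecture}

Our first result shows that the principle of \cite{horqe,lloqwz}, by which rigidity is decided at the focal set, holds for self-shrinkers. It needs no growth assumption, so that $F$ may be noncompact.

\begin{theorem}\label{thm_criterion}
Let $X\colon M^n\to\R^m$ be a complete self-shrinker with constant $|H|^2=k$. Then $k\in\{0,1,\ldots,n\}$, and $F$ is a connected minimal submanifold of $M$ of dimension $k$. Moreover, $M$ is rigid if and only if $F$ is totally geodesic in $M$. In particular, $M$ is rigid if $k\leq1$.
\end{theorem}

Our main result concerns focal sets of low codimension.

\begin{theorem}\label{thm_codim}
Let $X\colon M^n\to\R^m$ be a complete self-shrinker with polynomial volume growth and constant $|H|^2\geq n-2$. Then $M$ is rigid.
\end{theorem}

No bound for the second fundamental form is assumed, and $X$ need not be an embedding. When $n\leq4$, the two theorems cover all the values of $k$.

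\begin{theorem}\label{thm_four}
Conjecture \ref{conj} holds for $n\leq4$, in every codimension. More precisely, a complete self-shrinker of dimension $n\leq4$ with polynomial volume growth and constant $|H|$ is a linear subspace or a product $N^k\times\R^{n-k}$, where $1\leq k\leq n$ and $N^k$ is a closed manifold minimally immersed in a sphere of radius $\sqrt k$. In dimension five, the conjecture holds except possibly when $|H|^2=2$.
\end{theorem}

As far as we know, the cases $n=3$ and $n=4$ are new, also for Lagrangian self-shrinkers. Nothing more can be said about $N^k$, since every closed minimal submanifold of the sphere occurs. We do not prove Conjecture \ref{conj} in the remaining range $2\leq k\leq n-3$.

\subsection*{Strategy of proof}

For Theorem \ref{thm_criterion}, we follow the scheme of \cite{lloqwz} and \cite[Section 5]{horqe}. One takes the first nonzero normal Taylor coefficient of a tensor which measures the failure of rigidity, excludes it by an estimate for spherical harmonics, and concludes by analyticity. Our tensor is $\nabla^\perp H$. Thanks to the Gauss equation, the argument takes place in a single normal space of $F$.

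Theorem \ref{thm_codim} uses a global consequence of the focal structure. In normal coordinates around $F$, the mean curvature flow of $M$ preserves a fixed measure, and all its points move at the same speed. Hence the flow collapses onto a cone $\cC$ of dimension $q=n-k$. We prove an integral inequality which gives rigidity as soon as $\cC$ is flat near one point (Proposition \ref{prop_flat}). This is automatic for $q=1$. For $q=2$, we choose a point at which the Gaussian density is continuous, and we prove that an excess decays there faster than any power of the scale. The blow-up method is that of Allard \cite{allard}, and the use of the density to produce translation invariance is as in \cite{white}. The new point is that the constancy of $|H|$ forces the linearized cone to be harmonic, and hence flat when $q=2$.

Section \ref{sec_prelim} describes the focal structure, and Section \ref{sec_criterion} proves Theorem \ref{thm_criterion}. The cone is introduced in Section \ref{sec_cone} and studied for $q=2$ in Section \ref{sec_two}. Section \ref{sec_proofs} completes the proofs.

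\section{Preliminaries}\label{sec_prelim}

From now on, $X\colon M^n\to\R^m$ is a complete self-shrinker with constant $|H|^2=k$, and $q=n-k$. We regard the tangent spaces of $M$ as subspaces of $\R^m$. We denote by $A$ the second fundamental form of $X$, and by $A_H$ the shape operator in the direction of $H$. In graphical coordinates, \eqref{fundeq} is an analytic elliptic system, so $X$ is real analytic \cite{morrey}.

Set $V=X^\top$, $f=\frac12|V|^2=\frac12(|X|^2-k)$ and $S=\nabla^2f$. Differentiating $X=V-H$ gives $\nabla^\perp H=A(V,\cdot)$ and
\begin{equation}\label{eq_basic}
\nabla f=V,\qquad |\nabla f|^2=2f,\qquad S=\Id-A_H,\qquad \tr S=q .
\end{equation}
The derivative of the second identity is $SV=V$, that is, $A_HV=0$.

The first two items below are standard for isoparametric functions; compare \cite{wang} and \cite[Theorem 1.1]{lloqwz}. We write $NF$ for the normal bundle of $F$ in $M$, $\Pi_N$ for the orthogonal projection onto it, and $\II$ for the second fundamental form of $F$ in $M$.

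\begin{proposition}\label{prop_structure}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $k$ is an integer, $F$ is a nonempty connected submanifold of dimension $k$, and $S=\Pi_N$ on $F$.
\item The map $\exp\colon NF\to M$ is a diffeomorphism which sends the radial vector field of $NF$ to $V$, and $|X(\exp z)|^2=k+|z|^2$. It pulls back the volume of $M$ to the product $\mu$ of the volume of $F$ and the Lebesgue measure of the fibers.
\item Geodesic unit balls of $M$ have volume at least $c(n)>0$. If $M$ has polynomial volume growth, then $F$ is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $r=\sqrt{2f}$ satisfies $|\nabla r|=1$ outside $F$. By completeness, the integral curve of $-\nabla r$ through a point $x$ is a geodesic which reaches $F$ at time $r(x)$. So $F\neq\emptyset$, and $r$ is the distance to $F$.

At $p\in F$, the Hessian of $|\nabla f|^2=2f$ gives $S^2=S$. Thus $q$ is the rank of $S$. Take analytic coordinates $(x,w)\in\R^q\times\R^k$ centered at $p$, with $\ker S$ tangent to the $w$-directions. Near $p$, the equation $\partial_xf=0$ defines a graph over the $w$-space which contains $F$. The restriction $f_0$ of $f$ to this graph satisfies $f_0=O(|w|^3)$ and $0\leq f_0\leq C|\mathrm{d}f_0|^2$. A function with finite vanishing order $d\geq3$ cannot satisfy this inequality, since $2d-2>d$. Hence $f_0=0$, and $F$ coincides with the graph near $p$.

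Near the zero section, $\exp$ is a diffeomorphism and $r(\exp z)=|z|$. The flow $\Psi_t$ of $V$ is complete, and its orbits are reparametrized geodesics. Therefore $\exp(e^tz)=\Psi_t(\exp z)$ for all $z$ and $t$. Since every orbit converges to a point of $F$ as $t\to-\infty$, $\exp$ is a global diffeomorphism, and $F$ is connected. The radial field has divergence $q$ with respect to $\mu$, and $\operatorname{div}V=q$. So the Jacobian of $\exp$ is constant along rays, and it equals one. This proves (i) and (ii).

Let $\omega(t)$ be the volume of the geodesic ball of radius $t$ around $x$. Integrating the Laplacian of $\frac12|X-X(x)|^2$ over this ball, we get $(n-\sqrt k\,t)\omega\leq t\dot\omega$ for almost every $t$. Hence $e^{\sqrt kt}t^{-n}\omega(t)$ is nondecreasing, which gives the volume bound. If $F$ is noncompact, then $\{r<1\}$ contains infinitely many disjoint unit balls, and so it has infinite volume.
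\end{proof}

\begin{lemma}\label{lem_split}
If a $q$-dimensional linear subspace $T\subset\R^m$ is tangent to $M$ at every point of a nonempty open set, then $M$ is rigid.
\end{lemma}

\begin{proof}
By analyticity, $T$ is tangent everywhere. Each $e\in T$ defines a parallel field on $M$ with $A(e,\cdot)=0$, so $Se=e$. Thus $N_pF=T$ and $X(\exp_pe)=X(p)+e$ for $p\in F$. Moreover, $X(p)=-H(p)$ is orthogonal to $T$ and has length $\sqrt k$. So $X$ is the product of $X|_F$ and $T$. The mean curvature vector of $X|_F$ is then $-X$, which means that $F$ is minimal in the sphere of radius $\sqrt k$ of $T^\perp$.
\end{proof}

In particular, $M$ is rigid if $q=0$. We assume below that $q\geq1$.

\section{Totally geodesic focal sets}\label{sec_criterion}

Fix $p\in F$. For $x\in N_pF$, let $\Phi(x)=X(\exp_px)$. Let $P(x)$ be the orthogonal map of $\R^m$ given by parallel transport along $t\mapsto\exp_p(tx)$, $0\leq t\leq1$, in the tangent and normal bundles of $M$. We use $P(x)$ to regard the tensors at $\exp_px$ as tensors at $p$. Then $V$ becomes $x$, while $A$ and $S$ become analytic functions of $x\in N_pF$. Set
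\[
B(x)=A(x,\cdot)\colon T_pM\to(T_pM)^\perp,\qquad E(x)=S-\Pi_N,
\]
and extend $B$ by zero on $(T_pM)^\perp$. Let $\{e_\alpha\}$ be an orthonormal basis of $N_pF$, let $\tr_N$ denote the trace over $N_pF$, and let $\cD=\sum x_\alpha\partial_\alpha$. By the Gauss and Weingarten formulas,
\begin{equation}\label{eq_frame}
\cD P=P(B-B^*),\qquad \cD\Phi=Px .
\end{equation}
Differentiating $SV=V$ gives the Riccati equation $\cD S+S^2-S=-\cR$, where, by the Gauss equation,
\begin{equation}\label{eq_gauss}
\inner{\cR u_1}{u_2}=\inner{Bx}{A(u_1,u_2)}-\inner{Bu_1}{Bu_2}.
\end{equation}
In terms of $E$, it reads
\begin{equation}\label{eq_riccati}
\cD E+\Pi_NE+E\Pi_N-E+E^2=-\cR .
\end{equation}
We have $\tr E=0$, and $\tr\cR=-|B|^2$ because $A_HV=0$. So the trace of \eqref{eq_riccati} is
\begin{equation}\label{eq_square}
2\tr_NE+|E|^2=|B|^2 .
\end{equation}
On a homogeneous polynomial of degree $d$, the linear part of \eqref{eq_riccati} multiplies the normal, mixed and tangential blocks, with respect to $N_pF\oplus T_pF$, by $d+1$, $d$ and $d-1$, respectively.

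\begin{lemma}\label{lem_first_jet}
The linear part of $E$ has only a tangential block, which is $-\inner{\II(\cdot,\cdot)}{x}$. In particular, $F$ is minimal.
\end{lemma}

\begin{proof}
Since $E(0)=0$ and $\cR=O(|x|^2)$, the other blocks vanish by \eqref{eq_riccati}. As $\nabla f(p)=0$, the tensor $\nabla S$ is totally symmetric at $p$. For fields $u_1,u_2$ tangent to $F$, differentiating $Su_2=0$ along $F$ gives
\[
\inner{(\nabla_xS)u_1}{u_2}=\inner{(\nabla_{u_1}S)u_2}{x}=-\inner{\II(u_1,u_2)}{x}.
\]
Minimality follows from $\tr E=0$.
\end{proof}

\begin{proposition}\label{prop_higher}
If $\II=0$ at $p$, then $B$ vanishes identically on $N_pF$.
\end{proposition}

\begin{proof}
Otherwise, by analyticity, $B=B_j+O(|x|^{j+1})$, where $B_j\neq0$ is a homogeneous polynomial of degree $j\geq1$. By \eqref{eq_frame},
\[
P=\Id+\tfrac1j(B_j-B_j^*)+O(|x|^{j+1}),\qquad \Phi=\Phi(0)+x+\phi+O(|x|^{j+2}),
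\]
where $\phi=B_jx/(j(j+1))$ takes values in $(T_pM)^\perp$. The vector
\[
P^{-1}\partial_\alpha\Phi=e_\alpha+\partial_\alpha\phi-\tfrac1jB_je_\alpha+O(|x|^{j+1})
\]
belongs to $T_pM$. Hence $B_je_\alpha=j\,\partial_\alpha\phi$, and this vector is $e_\alpha+O(|x|^{j+1})$. For $u\in T_pM$, the Gauss formula says that $A(P^{-1}\partial_\alpha\Phi,u)$ is the component of $P^{-1}(\partial_\alpha P)u$ in $(T_pM)^\perp$. Therefore
\[
A(e_\alpha,u)=\tfrac1j(\partial_\alpha B_j)u+O(|x|^j),\qquad \tr_NA=\Delta\phi+O(|x|^j),
\]
where $\Delta$ is the Laplacian of $N_pF$. Now \eqref{eq_gauss} gives $\cR=O(|x|^{j+1})$ and
\begin{equation}\label{eq_trR}
\tr_N\cR=j(j+1)\inner{\phi}{\Delta\phi}-\sum_\alpha|B_je_\alpha|^2+O(|x|^{2j+1}).
\end{equation}

By Lemma \ref{lem_first_jet}, $E=O(|x|^2)$. The linear part of \eqref{eq_riccati} is invertible in every degree $d\geq2$, so $E=O(|x|^{j+1})$. Thus \eqref{eq_square} gives $\tr_NE=\frac12|B_j|^2+O(|x|^{2j+1})$, and \eqref{eq_riccati} gives $(\cD+1)\tr_NE=-\tr_N\cR+O(|x|^{2j+2})$. Comparing the terms of degree $2j$ with the help of \eqref{eq_trR}, we obtain
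\begin{equation}\label{eq_leading}
\Big(j+\frac12\Big)|B_j|^2-\sum_\alpha|B_je_\alpha|^2+j(j+1)\inner{\phi}{\Delta\phi}=0 .
\end{equation}
Put $d=j+1$ and write $\phi=\sum_{\ell\leq d}|x|^{d-\ell}\phi_\ell$, with $\phi_\ell$ harmonic and homogeneous of degree $\ell$. On the unit sphere of $N_pF$,
\[
\int\inner{\phi}{\Delta\phi}=\sum_\ell(d-\ell)(d+\ell+q-2)\int|\phi_\ell|^2\geq0 .
\]
Integrating \eqref{eq_leading} over this sphere gives $(j-\frac12)\int|B_j|^2\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
The assertions on $k$ and $F$ are in Proposition \ref{prop_structure} and Lemma \ref{lem_first_jet}. On a rigid self-shrinker, $F=N\times\{0\}$ is totally geodesic.

Conversely, suppose that $\II=0$. By Proposition \ref{prop_higher}, $B=0$ for every $p\in F$. Its linear term shows that $A(x,\cdot)=0$ at $p$ for all $x\in N_pF$. Together with $\II=0$, this implies that the Euclidean derivative along $F$ of a section of $NF$ is again in $NF$. Hence $N_pF$ is a fixed subspace $T$ of $\R^m$. By \eqref{eq_frame}, $P=\Id$, so $T$ is tangent to $M$ everywhere, and Lemma \ref{lem_split} applies. Finally, a minimal submanifold of dimension at most one is totally geodesic.
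\end{proof}

\section{The asymptotic cone}\label{sec_cone}

In this section and in the next one, $M$ has polynomial volume growth, so that $F$ is compact.

\subsection{The flow in normal coordinates}

For $z\in NF$ and $s>0$, set
\[
X_s(z)=sX(\exp(z/s)),\qquad v=\partial_sX_s=-H(\exp(z/s)).
\]
This is the mean curvature flow of $M$ at time $-s^2/2$. We denote by $\Pi$ the projection onto the tangent space of $X_s$ at $z$, and we write $a^\perp=a-\Pi a$ for $a\in\R^m$. Then
\[
|v|^2=k,\qquad \Pi v=0,\qquad X_s^\perp=sv .
\]
The mean curvature vector of $X_s$ is $-v/s$, and its volume measure is $s^k\mu$ by Proposition \ref{prop_structure}. So the divergence theorem gives
\begin{equation}\label{eq_variation}
\int\inner{v}{W(X_s)}\dmu=s\int\tr\big(\Pi\,\mathrm{d}W(X_s)\big)\dmu
\end{equation}
for a vector field $W$ on $\R^m$. Here we may integrate over any open subset of $NF$ in which $W(X_s)$ has compact support, or over $NF$ if $W$ and $\mathrm{d}W$ have Gaussian decay.

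Since $|v|$ is constant, $X_s$ converges uniformly to a continuous map $Y$ as $s\to0$. We have $|Y(z)|=|z|$ and $Y(\lambda z)=\lambda Y(z)$ for $\lambda>0$. Thus $\cC=Y(NF)$ is a cone, and its link $\Lambda$ is the image of the compact unit normal bundle of $F$. Set
\[
y_s=X_s-Y,\qquad \xi=v-\frac{y_s}{s},\qquad U(a,R)=\{z\in NF:\ |Y(z)-a|<R\}.
\]
Then
\begin{equation}\label{eq_xi}
|y_s|\leq\sqrt k\,s,\qquad \partial_s\Big(\frac{y_s}{s}\Big)=\frac{\xi}{s},\qquad ks^2-|y_s|^2=s\int_0^s|\xi|^2\dd\sigma .
\end{equation}
The last identity holds because the derivative of $ks-|y_s|^2/s$ is $|\xi|^2$. Finally, let
\[
\Theta(a,s)=s^{-q}\int e^{-|X_s-a|^2/2s^2}\dmu,
\]
so that $\Theta(\lambda a,\lambda s)=\Theta(a,s)$. The first formula below is Huisken's monotonicity formula \cite{huisken}.

\begin{lemma}\label{lem_density}
For $a\in\R^m$,
\begin{equation}\label{eq_huisken}
\partial_s\Theta(a,s)=s^{-q-3}\int|a^\perp|^2e^{-|X_s-a|^2/2s^2}\dmu .
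\end{equation}
There is a constant $C$ such that
\begin{equation}\label{eq_ahlfors}
C^{-1}R^q\leq\mu(U(a,R))\leq CR^q\qquad\text{for all } a\in\cC,\ R>0,
\end{equation}
and $\Lambda$ can be covered by $CR^{1-q}$ balls of radius $R$ for every $R\leq1$.
\end{lemma}

\begin{proof}
Let $u=(X_s-a)/s$. Then $s^{q+1}\partial_s\Theta=\int(|u|^2-\inner uv-q)e^{-|u|^2/2}\dmu$. By \eqref{eq_variation}, $\int(n-|\Pi u|^2-\inner uv)e^{-|u|^2/2}\dmu=0$. The two expressions in parentheses add up to $|u^\perp-v|^2=|a^\perp|^2/s^2$, which proves \eqref{eq_huisken}.

Consequently, $\Theta(a,R)\leq\lim_{s\to\infty}\Theta(a/s,1)=\Theta(0,1)$. As $|X_R-a|\leq(1+\sqrt k)R$ on $U(a,R)$, this gives the upper bound. For the lower bound, let $Y(z)=a$ and $s=R/(1+2\sqrt k)$. The geodesic ball of $X_s$ with center $z$ and radius $s$ lies in $U(a,R)$, and its $\mu$-measure is at least $c(n)s^q$ by Proposition \ref{prop_structure}(iii). Finally, for $a\in\Lambda$, the sets $U(a,R/2)$ lie in the shell $\{||z|-1|<R\}$, whose measure is at most $CR$. So at most $CR^{1-q}$ of them can be pairwise disjoint.
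\end{proof}

\subsection{An integral inequality}

Let $T\subset\R^m$ be a $q$-dimensional linear subspace, with orthonormal basis $\{e_\alpha\}$ and orthogonal projection $\Pi_T$. We write $x=x'+x''$ with $x'\in T$ and $x''\in T^\perp$. Primes will always have this meaning. Define
\[
\tau^2=\sum_\alpha|e_\alpha^\perp|^2,\qquad D=ks^2-|y_s''|^2,\qquad \beta=2\inner{y_s}{Y''}+|Y''|^2 .
\]
Thus $\tau\geq0$ is the tilt of $T$ with respect to the tangent space, and $|v'|\leq\sqrt k\,\tau$. By \eqref{eq_xi}, $D\geq0$. For a function $\varphi(x,s)$, evaluated at $x=X_s$, we set
\[
\cL\varphi=\partial_s\varphi+2\inner{\nabla\varphi}{v}-s\tr(\Pi\,\nabla^2\varphi),
\]
with Euclidean partial derivatives on the right-hand side.

Let $\Delta_s$ be the Laplacian of $X_s$. We have $\beta-D=|X_s''|^2-ks^2$, and $\Delta_sX_s=-v/s$ implies that $(\partial_s+s\Delta_s)(\beta-D)=2s\tau^2$. Integrating by parts, we get
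\begin{equation}\label{eq_evolution}
\frac{\mathrm d}{\mathrm ds}\int(\beta-D)\varphi\dmu=\int\big(2s\tau^2\varphi+(\beta-D)\cL\varphi\big)\dmu
\end{equation}
on any open set in which $\varphi(X_s,s)$ has compact support, locally uniformly in $s$.

Fix a smooth convex function $\chi$ which vanishes on $(-\infty,0]$ and has $\dot\chi>0$ on $(0,\infty)$. Given $a\in T$ and $R>0$, let
\begin{equation}\label{eq_cutoff}
K=4\sqrt k+2q+1,\qquad h=1-\frac{|x'-a|^2}{R^2}-\frac{Ks}{R},\qquad \varphi=\chi(h).
\end{equation}

\begin{lemma}\label{lem_inequality}
If $|Y''|\leq R$ on $U=U(a,4R)$, then the function $\varphi$ of \eqref{eq_cutoff} satisfies
\begin{equation}\label{eq_main}
\int_U|Y''|^2\varphi(Y,0)\dmu+\int_0^{R/K}\!\!\int_U\Big(2s\tau^2\varphi+\frac{\dot\chi(h)}{R}D+\beta\,\cL\varphi\Big)\dmu\dd s\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
At the points of $U$ where $h\geq0$, we have $|X_s'-a|\leq R$ and $s\leq R/K$. There $|y_s|\leq R/4$ and $|Y-a|\leq3R$. So $\varphi$ has compact support in $U$. Moreover,
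\begin{equation}\label{eq_barrier}
\cL\varphi\leq\dot\chi(h)\Big(-\frac KR+\frac{4\sqrt k}{R}+\frac{2qs}{R^2}\Big)\leq-\frac{\dot\chi(h)}{R}.
\end{equation}
We integrate \eqref{eq_evolution} over $(0,R/K)$ and use that $D\geq0$, and that $\beta-D\to|Y''|^2$ as $s\to0$.
\end{proof}

\begin{proposition}\label{prop_flat}
If a nonempty relatively open subset of $\cC$ is contained in a $q$-dimensional linear subspace $T$, then $M$ is rigid.
\end{proposition}

\begin{proof}
Choose $a\in\cC$ and $R>0$ with $Y''=0$ on $U(a,4R)$. There $\beta=0$, so \eqref{eq_main} gives $\tau=0$ wherever $\varphi>0$. For small $s$, this is a nonempty open set, and Lemma \ref{lem_split} applies.
\end{proof}

\section{Focal sets of codimension two}\label{sec_two}

In this section $q=2$. Our goal is to find a flat piece of $\cC$.

\subsection{The excess}

For $a\in\cC$ and $s>0$, we define
\[
\cE(a,s)=\min_T\Big(s^{-2}\sup_{U(a,s)}|Y''|^2+s^{-3}\int_0^s\!\!\int_{U(a,s)}\big(\tau^2+|\xi|^2\big)\dmu\dd\sigma\Big),
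\]
where $T$ ranges over the two-dimensional linear subspaces of $\R^m$. Let $T(a,s)$ be a minimizer. Note that $\cE(\lambda a,\lambda s)=\cE(a,s)$. We measure the distance between planes by the norm of the difference of their projections.

The link $\Lambda$ is connected, since the unit normal bundle of $F$ is. It is not a point, for otherwise $\mu(U(a,R))$ would be of order $R$ for $a\in\Lambda$ and small $R$, against \eqref{eq_ahlfors}. Let $d_0\in(0,2]$ be its diameter. If $0<s\leq d_0|a|$, there is $\tilde a\in\cC$ with $|\tilde a|=|a|$ and $|\tilde a-a|=s/2$. We call the span of $a$ and $\tilde a$ a \emph{secant plane} at $(a,s)$.

\begin{lemma}\label{lem_secant}
Let $0<s\leq d_0|a|$. If $|Y''|\leq\eps s$ on $U(a,s)$ for a plane $T$, then $T$ is at distance at most $C\eps$ from every secant plane at $(a,s)$. Hence any two such planes $T$ are at distance at most $2C\eps$.
\end{lemma}

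\begin{proof}
The unit vectors $a/|a|$ and $2(\tilde a-a)/s$ span the secant plane, and they are within $4\eps$ of $T$. Their inner product has absolute value $s/(4|a|)\leq\frac12$.
\end{proof}

\begin{lemma}\label{lem_good}
There is $a_0\in\Lambda$ such that $\cE(a,s)\to0$ as $(a,s)\to(a_0,0)$ with $a\in\cC$.
\end{lemma}

\begin{proof}
The function $\Theta(a,0)=\inf_{s>0}\Theta(a,s)$ is upper semicontinuous. By Baire's theorem, its restriction to $\Lambda$ is continuous at some point $a_0$. By monotonicity, $\Theta(a,s)-\Theta(a,0)\to0$ as $(a,s)\to(a_0,0)$ with $a\in\Lambda$. After scaling, we must show that $\cE(a_i,1)\to0$ whenever $a_i\in\cC$, $|a_i|\to\infty$ and $a_i/|a_i|\to a_0$.

If $b_i\in\cC$ and $|b_i-a_i|$ is bounded, then \eqref{eq_huisken} gives, for every $R>1$,
\begin{equation}\label{eq_tangent}
\int_{1/R}^R\int_{U(a_i,R)}|b_i^\perp|^2\dmu\dd s\to0 .
\end{equation}
Let $T=T_i$ be a secant plane at $(a_i,1)$. We apply \eqref{eq_tangent} to $a_i$ and $\tilde a_i$. Since $\tau$ is bounded, it follows that $\tau\to0$ in $L^2(U(a_i,R)\times(0,R))$.

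We claim that $\sup_{U(a_i,1)}|Y''|\to0$. Otherwise, along a subsequence, there are $b_i\in\cC$ with $|b_i-a_i|<1$ and $|b_i''|$ bounded away from zero. By \eqref{eq_tangent}, the unit vectors $e$ of the three-dimensional space $T_i+\R b_i$ satisfy $e^\perp\to0$ in $L^2(U(a_i,R)\times(1,2))$. Take $W=\psi(x-a_i)e$ in \eqref{eq_variation}, with $\psi\in C_c^\infty(\R^m)$. We find that a subsequential limit of the measures $\int_1^2(X_s-a_i)_*\mu\dd s$ is invariant under the translations of a three-dimensional space. But by \eqref{eq_ahlfors}, this limit is nonzero and has at most quadratic growth. This contradiction proves the claim.

Finally, $Y=a_i+(Y-a_i)'+Y''$, so $Y^\perp\to0$ in $L^2(U(a_i,1)\times(1,2))$. Since $\sqrt k\,s=|X_s^\perp|\leq|y_s|+|Y^\perp|$, it follows from \eqref{eq_xi} that $\int_0^1|\xi|^2\dd\sigma\leq2\sqrt k\,|Y^\perp|$ for each $s\in(1,2)$. Hence the last term of the excess also tends to zero.
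\end{proof}

\subsection{Decay of the excess}

With $K$ as in \eqref{eq_cutoff}, we fix $R=4K$ and $L=8R$. The next proposition is the main step. Its strength is that $L$ does not depend on $\delta$.

\begin{proposition}\label{prop_decay}
For every $\delta>0$ there is $\eps_0>0$ with the following property. Let $a\in\cC$, $0<s\leq\eps_0|a|$ and $0<\eps\leq\eps_0$. If $\cE(b,\sigma)\leq\eps^2$ for all $b\in\cC$ with $|b-a|\leq Ls$ and all $\sigma\leq Ls$, then $\cE(a,s)\leq\delta\eps^2$.
\end{proposition}

\begin{proof}
By scaling, we may take $s=1$. If the assertion is false, there are sequences satisfying the hypothesis with $|a_i|\to\infty$, $\eps_i\to0$ and $\cE(a_i,1)>\delta\eps_i^2$. We pass to subsequences freely and usually omit the index $i$. The constants $C$ do not depend on $i$.

Let $T$ be a secant plane at $(a_i,1)$. We use Euclidean coordinates with origin at $a_i$, in which $T=\R^2\times\{0\}$, the vertex of $\cC$ is $-|a_i|e_1$, and $\tilde a_i$ tends to $\frac12e_2$. Since $a_i\in T$, this does not affect $x''$, \eqref{eq_variation}, \eqref{eq_evolution} or \eqref{eq_main}. Let $\Disc_\varrho$ be the open disc of radius $\varrho$ around the new origin in $T$. All integrals with respect to $\mu$ are taken over $U=U(a_i,4R)$, and $\|\cdot\|$ is the norm of $L^2(U)$. The parameter $s$ now ranges over $(0,4]$, so that $|y_s|\leq R/4$.

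\smallskip
\emph{Step 1: uniform estimates.} Lemma \ref{lem_secant}, applied to $T(a_i,L)$, gives $|Y''|\leq C\eps$ on $U$. In particular, for large $i$, functions of $X_s'$ supported in $\Disc_{3R}$ have compact support in $U$.

Let $b\in Y(U)$. By the same lemma, $T(b,L)$ is within $C\eps$ of $T$, and the planes $T(b,\sigma)$ at two scales of ratio at most two are within $C\eps$ of each other. So, for $\sigma\leq L$, the distance from $T(b,\sigma)$ to $T$ is at most $C\eps\log(2L/\sigma)\leq C\eps\sigma^{-1/4}$. By \eqref{eq_ahlfors}, $U$ is covered by $C\sigma^{-2}$ of the sets $U(b,\sigma)$. Adding their contributions, we get
\begin{equation}\label{eq_energy}
\int_0^\sigma\big(\|\tau\|^2+\|\xi\|^2\big)\dd s\leq C\eps^2\sigma^{1/2},\qquad \sigma\leq4 .
\end{equation}
Together with $|v'|\leq\sqrt k\,\tau$ and \eqref{eq_xi}, this gives, for $0<\sigma\leq s\leq4$,
\begin{equation}\label{eq_small}
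\|y_s'\|\leq C\eps s^{3/4},\qquad \Big\|\frac{y_s}{s}-\frac{y_\sigma}{\sigma}\Big\|\leq C\eps\sigma^{-1/4},\qquad \int D\dmu\leq C\eps^2 .
\end{equation}
For the second estimate, one divides $(\sigma,s)$ into dyadic intervals.

Now let $b_1,b_2\in Y(U)$ and $d=|b_1-b_2|>0$. Using the plane $T(b_1,\min\{2d,L\})$, we get $|b_1''-b_2''|\leq C\eps d^{3/4}$. By Young's inequality, $d\leq2|b_1'-b_2'|+C\eps^4$. Hence
\[
\eps^{-1}|b_1''-b_2''|\leq C_1|b_1'-b_2'|^{3/4}+C\eps^3 .
\]
Define $w_i\colon T\to T^\perp$, one component at a time, as the infimum of $\eps^{-1}b''+C_1|x-b'|^{3/4}$ over $b\in Y(U)$. These maps are locally bounded in $C^{3/4}$, and
\begin{equation}\label{eq_graph}
Y''=\eps\,w_i(Y')+O(\eps^4)\qquad\text{on } U .
\end{equation}
We may assume that $w_i\to w$ locally in $C^{1/2}$, with $w$ of class $C^{3/4}$. Since $a_i$ and $\tilde a_i$ belong to $T$, we have $w(0)=w(\frac12e_2)=0$.

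\smallskip
\emph{Step 2: a cancellation estimate.} We claim that, for $G\colon T\to T^\perp$ of class $C^{1/2}$ supported in $\Disc_{2R}$ and for $s\leq4$,
\begin{equation}\label{eq_cancel}
\Big|\int\inner{y_s}{G(Y')}\dmu\Big|\leq C\eps\,\|G\|_{C^{1/2}} .
\end{equation}
If $G$ is smooth and supported in $\Disc_{3R}$, then $y_\sigma=\int_0^\sigma v\dd t$ and \eqref{eq_variation} give
\begin{equation}\label{eq_moment}
\int\inner{y_\sigma}{G(Y')}\dmu=\int_0^\sigma\!\!\int\Big(\inner{v}{G(Y')-G(X_t')}-t\sum_\alpha\inner{e_\alpha^\perp}{\partial_\alpha G(X_t')}\Big)\dmu\dd t .
\end{equation}
By \eqref{eq_energy} and \eqref{eq_small}, this is bounded in absolute value by $C\eps\sigma^{7/4}\sup|\nabla G|$.

To prove \eqref{eq_cancel}, let $\|G\|_{C^{1/2}}=1$ and $\sigma_j=2^{-j}s$. Write $G=\sum_{j\geq0}G_j$, where $G_0$ is the mollification of $G$ at scale $\sigma_0$ and, for $j\geq1$, $G_j$ is the difference of the mollifications at scales $\sigma_j$ and $\sigma_{j-1}$. Then $|\nabla G_j|\leq C\sigma_j^{-1/2}$ for all $j$, and $|G_j|\leq C\sigma_j^{1/2}$ for $j\geq1$. Replacing $y_s/s$ by $y_{\sigma_j}/\sigma_j$ by means of \eqref{eq_small}, and then using \eqref{eq_moment}, we get
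\[
\Big|\int\inner{y_s/s}{G_j(Y')}\dmu\Big|\leq C\eps\sigma_j^{1/4}.
\]
Summing over $j$ proves the claim.

\smallskip
\emph{Step 3: the limit $w$ is orthogonal to the cross sections.} Set $u=y_1''$, so that $|u|\leq\sqrt k$. By \eqref{eq_energy}, \eqref{eq_small} and \eqref{eq_graph}, the bounded functions
\begin{equation}\label{eq_zero_order}
X_s'-Y',\qquad X_s''-su,\qquad v-u,\qquad \eps^{-1}\beta-2s\inner{u}{w(Y')}
\end{equation}
tend to zero in $L^2(U\times(0,4))$.

Take $W=\psi(x')\pi(x'')e_\alpha$ in \eqref{eq_variation}, where $\psi\in C_c^\infty(\Disc_{3R})$ and $\pi$ is either $1$ or a quadratic form. Since $\tau\to0$ in $L^2$, integration over $s\in(1,2)$ gives $\int\partial_\alpha\psi(Y')\pi(u)\dmu\to0$. Therefore, as measures on $\Disc_{3R}$,
\begin{equation}\label{eq_measures}
Y'_*\mu\to\theta\dd x,\qquad Y'_*(u\otimes u\,\mu)\to Q\dd x,
\end{equation}
where $\theta$ is a constant and $Q$ is a constant nonnegative endomorphism of $T^\perp$. By \eqref{eq_ahlfors}, $\theta>0$. So each point of $\Disc_{3R}$ is a limit of points of $Y'(U)$.

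The cone $\cC$ is invariant under the dilations $x\mapsto x+t(e_1+x/|a_i|)$, for $t>-|a_i|$. By \eqref{eq_graph}, it follows that $w$ does not depend on $x_1$ in $\Disc_{3R}$.

Next, we use \eqref{eq_evolution} with the test function $\eta(s)\psi(x')\inner{x''}{c}$, where $c\in T^\perp$ and $\eta\in C_c^\infty((1,2))$. Up to terms which tend to zero in $L^2$, its image under $\cL$ is
\[
\inner uc\big((s\dot\eta+2\eta)\psi-s^2\eta\,\Delta\psi\big)(Y'),
\]
where $\Delta$ is the Laplacian of $T$. The terms with $\tau^2$ and $D$ contribute $O(\eps^2)$. Integrating in $s$, dividing by $\eps$ and using \eqref{eq_zero_order} and \eqref{eq_measures}, we get
\[
\int_1^2\!\!\int_Ts\inner{Qw}{c}\big((s\dot\eta+2\eta)\psi-s^2\eta\,\Delta\psi\big)\dd x\dd s=0 .
\]
As $s(s\dot\eta+2\eta)$ is the derivative of $s^2\eta$, this says that $Qw$ is harmonic in $\Disc_{3R}$. But $Qw$ depends only on $x_2$, and it vanishes for $x_2=0$ and $x_2=\frac12$. Hence $w$ takes values in $\ker Q$ there.

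Let $U_0=U\cap\{|Y'|\leq\frac52R\}$. By \eqref{eq_zero_order} and \eqref{eq_measures}, we conclude that
\begin{equation}\label{eq_kernel}
\eps^{-1}\beta\ \text{ and the components of $v$ and $X_s''$ in $\ker Q$ tend to zero in } L^2(U_0\times(0,4)).
\end{equation}

\smallskip
\emph{Step 4: the linearized flow.} In this step, $G$ takes values in $\ker Q$ and is supported in a compact subset of $\Disc_{2R}$. By \eqref{eq_energy}, \eqref{eq_measures} and the Cauchy--Schwarz inequality, there are $\zeta_1,\zeta_2\in L^2(\Disc_{2R}\times(0,4),\ker Q)$ such that
\[
\eps^{-1}\iint\inner{e_\alpha^\perp}{G(X_s',s)}\dmu\dd s\to\theta\iint\inner{\zeta_\alpha}{G}\dd x\dd s
\]
for continuous $G$. By the same inequality, for every continuous $\psi\geq0$ with compact support in $\Disc_{2R}\times[0,4]$,
\begin{equation}\label{eq_lsc}
\theta\iint\psi\sum_\alpha|\zeta_\alpha|^2\dd x\dd s\leq\liminf\eps^{-2}\iint\psi(X_s',s)\,\tau^2\dmu\dd s .
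\end{equation}
Define distributions on $\Disc_{2R}$ by $Z(s)=w+\int_0^st\sum_\alpha\partial_\alpha\zeta_\alpha\dd t$. For smooth $G=G(x')$, the first term on the right-hand side of \eqref{eq_moment} is $o(\eps)$, by \eqref{eq_small} and \eqref{eq_kernel}. Hence, for every $s$,
\begin{equation}\label{eq_Z}
\eps^{-1}\int\inner{y_s}{G(Y')}\dmu\to\theta\int\inner{Z(s)-w}{G}\dd x .
\end{equation}
Now take $W=\inner{x''}{G(x')}e_\alpha$ in \eqref{eq_variation}. This gives
\[
\int\inner{X_s''}{\partial_\alpha G(X_s')}\dmu=\int\Big(\inner{e_\alpha^\perp}{G(X_s')}+\frac1s\inner{X_s''}{G(X_s')}\inner{v}{e_\alpha}+O(\tau^2)\Big)\dmu .
\]
We integrate against a test function of $s\in(0,4)$. By \eqref{eq_energy} and \eqref{eq_kernel}, the last two terms contribute $o(\eps)$. Likewise, replacing $X_s'$ by $Y'$ on the left-hand side costs $o(\eps)$. Dividing by $\eps$ and using $X_s''=y_s''+Y''$, \eqref{eq_cancel} and \eqref{eq_Z}, we find that $\partial_\alpha Z=-\zeta_\alpha$. Thus
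\begin{equation}\label{eq_heat}
\partial_sZ+s\Delta Z=0,\qquad \nabla Z\in L^2,\qquad Z(0)=w .
\end{equation}
This is the heat equation in the time $-s^2/2$, so $Z$ is smooth for $0<s<4$. Locally in $x$, we have $Z\in L^2(0,4;H^1)$ and $\partial_sZ\in L^2(0,4;H^{-1})$. Hence $Z$ is continuous on $[0,4]$ with values in $L^2_{\mathrm{loc}}$.

\smallskip
\emph{Step 5: the limit of the integral inequality.} Let $\varphi$ be as in \eqref{eq_cutoff}, centered at $a_i$, and let $\cL_0\varphi=\partial_s\varphi-s\Delta\varphi$. The computation \eqref{eq_barrier} also gives $\cL_0\varphi\leq-\dot\chi(h)/R$. The difference $\cL\varphi-\cL_0\varphi(Y',s)$ is supported in $U_0$ and bounded by $C(\tau+|y_s'|)$. By \eqref{eq_kernel}, its product with $\beta$ has integral $o(\eps^2)$.

By \eqref{eq_graph},
\[
\eps^{-2}\beta=2\eps^{-1}\inner{y_s}{w_i(Y')}+|w_i(Y')|^2+O(\eps^2).
\]
For fixed $s$, the maps $w_i\cL_0\varphi$ converge in $C^{1/2}$ to $w\cL_0\varphi$. The latter is of class $C^{3/4}$, so it is a $C^{1/2}$-limit of smooth maps with values in $\ker Q$. Thus \eqref{eq_cancel} allows us to apply \eqref{eq_Z} to these maps, and it also bounds the integrals uniformly in $s$. Since $2\inner{Z-w}{w}+|w|^2=|Z|^2-|Z-w|^2$, we obtain
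\[
\eps^{-2}\iint\beta\,\cL\varphi\dmu\dd s\to\theta\iint\big(|Z|^2-|Z-w|^2\big)\cL_0\varphi\dd x\dd s .
\]
On the other hand, \eqref{eq_heat} implies that
\[
\int|w|^2\varphi(x,0)\dd x+\iint\big(2s|\nabla Z|^2\varphi+|Z|^2\cL_0\varphi\big)\dd x\dd s=0 .
\]
We divide \eqref{eq_main} by $\eps^2$ and insert these two relations. The result is
\begin{equation}\label{eq_limit}
\begin{split}
\limsup\,\eps^{-2}&\iint\Big(2s\tau^2\varphi+\frac{\dot\chi(h)}{R}D\Big)\dmu\dd s\\
&\leq\theta\iint\Big(2s|\nabla Z|^2\varphi-\frac{\dot\chi(h)}{R}|Z-w|^2\Big)\dd x\dd s .
\end{split}
\end{equation}
Comparing with \eqref{eq_lsc} for $\psi=2s\varphi$, we conclude that $Z=w$ where $h>0$. By \eqref{eq_heat}, $w$ is then harmonic in $\Disc_R$. It depends only on $x_2$ and vanishes for two values of $x_2$, so $w=0$ in $\Disc_R$. Hence $Z=0$ where $h>0$, and the right-hand side of \eqref{eq_limit} is zero.

It remains to evaluate the excess with the plane $T$. On $U(a_i,1)$, we have $\sup|Y''|=o(\eps)$ by \eqref{eq_graph}, and $h(X_s,s)\geq\frac7{16}$ for $s\leq2$. So \eqref{eq_limit} shows that the integral of $\tau^2$ over $U(a_i,1)\times(\sigma,1)$ is $o(\eps^2)$ for each $\sigma>0$. By \eqref{eq_energy}, the same holds for $\sigma=0$. Finally, \eqref{eq_xi} gives $\int_0^1|\xi|^2\dd s\leq\int_1^2D\dd s$, whose integral over $U(a_i,1)$ is $o(\eps^2)$ by \eqref{eq_limit}. Therefore $\cE(a_i,1)=o(\eps_i^2)$, a contradiction.
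\end{proof}

\subsection{A flat piece of the cone}

\begin{proposition}\label{prop_piece}
A neighborhood in $\cC$ of the point $a_0$ of Lemma \ref{lem_good} is contained in a two-dimensional linear subspace.
\end{proposition}

\begin{proof}
Let $\eps_0$ be given by Proposition \ref{prop_decay} for $\delta=L^{-4}$. By Lemma \ref{lem_good}, there is $s_0>0$ such that $s_0\leq\eps_0|a|$ and $\cE(a,s)\leq\eps_0^2$ whenever $a\in\cC$, $|a-a_0|\leq3s_0$ and $s\leq s_0$. Put $s_j=L^{-j}s_0$. Since $2s_{j+1}+s_j\leq2s_j$, Proposition \ref{prop_decay} and induction give
\[
\cE(a,s)\leq\eps_0^2L^{-4j}\qquad\text{for } |a-a_0|\leq s_0+2s_j,\quad s\leq s_j .
\]
Thus $\cE(a,s)\leq Cs^4$ for $a$ near $a_0$ and small $s$.

By Lemma \ref{lem_secant}, as $s\to0$ the planes $T(a,s)$ converge, with error $O(s^2)$, to a plane $T(a)$ which contains $a$. If $d=|a-b|$, then $U(b,d)\subset U(a,2d)$, and the same lemma compares $T(b,d)$ with $T(a,2d)$. It follows that
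\[
|\Pi_{T(a)}-\Pi_{T(b)}|\leq C|a-b|^2
\]
for $a,b\in\Lambda$ near $a_0$. By Lemma \ref{lem_density}, $\Lambda$ is covered by $C/d$ balls of radius $d$. So the image of $a\mapsto\Pi_{T(a)}$ has zero one-dimensional Hausdorff measure, and this map is constant on connected sets. Being a continuous image of a compact manifold, $\Lambda$ is locally connected. Hence $a\in T(a)=T(a_0)$ for all $a\in\Lambda$ near $a_0$. As $\cC$ is the cone over $\Lambda$, the result follows.
\end{proof}

\section{Proofs of Theorems \ref{thm_codim} and \ref{thm_four}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_codim}]
By Proposition \ref{prop_structure}, $F$ is compact and $q\in\{0,1,2\}$. The case $q=0$ follows from Lemma \ref{lem_split}. If $q=1$, then $\Lambda$ is finite by Lemma \ref{lem_density}. So $\cC$ is a finite union of rays, and Proposition \ref{prop_flat} applies. If $q=2$, we combine Propositions \ref{prop_piece} and \ref{prop_flat}.
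\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_four}]
If $n\leq4$, then the integer $k$ satisfies $k\leq1$ or $k\geq n-2$. The same is true if $n=5$ and $k\neq2$. So $M$ is rigid by Theorem \ref{thm_criterion} or Theorem \ref{thm_codim}. The factor $N^k$ is $F$, which is compact by Proposition \ref{prop_structure}(iii).
\end{proof}

\begin{remark}
In Steps 3 and 5 of the proof of Proposition \ref{prop_decay}, we used that a harmonic function on $\R^q$ which does not depend on $x_1$ is affine. This fails for $q\geq3$, which is why our argument stops at $q=2$. The first case of Conjecture \ref{conj} left open is $(n,k)=(5,2)$.
\end{remark}

\end{document}
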